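# A Classification of Sets of Nash Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** The set of Nash equilibria of a finite game is non-empty, compact and semi-algebraic. Known converses recover a given set only as a part of the equilibrium set, as a projection of it, or up to homeomorphism. We determine which sets occur as the *entire* equilibrium set up to polynomial isomorphism. They are exactly the non-empty compact *basic* closed semi-algebraic sets, and three players always suffice. We obtain similar classifications for completely mixed games, for polymatrix games, and for the equilibrium components of two-player games. It follows that $N$-player games realize every non-empty compact semi-algebraic set up to homeomorphism if and only if $N\ge3$. With two players, not even a tripod can occur.

## 1 Introduction

In 1951, Nash [13] showed that every finite game has an equilibrium in mixed strategies. The equilibria are the solutions of finitely many polynomial inequalities, and they can form interesting shapes even in small games. Suppose that two players each choose one of three colours, and that both pay one unit if the colours agree. The profiles with disjoint supports are equilibria, and they form a hexagon. The only other equilibrium has both players mixing uniformly. The equilibrium set is thus a circle together with a point.

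Several *universality theorems* show that much more complicated shapes occur. Datta [8] proved that every real algebraic variety is, in a stable sense, isomorphic to the set of *totally mixed* equilibria of a three-player game. Her theorem does not control the remaining equilibria. Balkenborg and Vermeulen [1] realized every non-empty connected compact semi-algebraic set, up to homeomorphism, as one equilibrium component. They later obtained a version for the whole equilibrium set [2]. Levy [11] and Vigeral and Viossat [16] showed that every non-empty compact semi-algebraic subset of a cube is a projection of an equilibrium set. In the constructions of [1, 11, 16], the number of players grows with the set.

Projections and homeomorphisms both lose the algebraic structure of a set. Vigeral and Viossat [16] point out that it is not known which semi-algebraic sets really arise as sets of equilibria. In this paper we answer this question up to polynomial isomorphism. The answer is more restrictive than the earlier theorems suggest. For example, the L-shaped union of three squares is homeomorphic to an equilibrium set and is a projection of one, but it is isomorphic to none.

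### 1.1 Preliminaries and Results

A *game* $\Gamma$ has finitely many players, each with a finite set of pure strategies and a real payoff function $u_p$. For a mixed profile $\sigma$, let $u_p(s,\sigma)$ be the expected payoff of player $p$ when she plays $s$ and the others follow $\sigma$. The profile is an *equilibrium* if, for each player $p$, every strategy that she uses maximizes $u_p(\cdot,\sigma)$. We write $\mathrm{NE}(\Gamma)$ for the set of all equilibria.

A game is *binary* if every player has two strategies. It is *completely mixed* if every equilibrium uses all strategies. It is a *polymatrix* game if each $u_p$ is a sum of terms that each depend on $p$ and one other player.

**Definition 1.1 (Isomorphism).** Sets $X\subseteq\mathbb R^n$ and $Y\subseteq\mathbb R^m$ are *isomorphic* if there are polynomial maps $\mathbb R^n\to\mathbb R^m$ and $\mathbb R^m\to\mathbb R^n$ that restrict to mutually inverse bijections between $X$ and $Y$.

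**Definition 1.2 (Basic closed set).** A set is *basic closed* if it has the form
$$X=\{x\in\mathbb R^n \mid h(x)=0,\ g_1(x)\ge0,\dots,g_k(x)\ge0\}$$
for real polynomials $h,g_1,\dots,g_k$. It is *strictly basic closed* if these can be chosen so that every $g_j$ is positive on $X$.

Several equations can be combined into one by summing their squares. Every real algebraic set is strictly basic closed.

**Theorem 1.3.** *For every set $X\subseteq\mathbb R^n$ the following are equivalent.*

1. *$X$ is isomorphic to the equilibrium set of a game.*
2. *$X$ is isomorphic to the equilibrium set of a three-player game.*
3. *$X$ is isomorphic to the equilibrium set of a binary game.*
4. *$X$ is non-empty, compact and basic closed.*

In particular, every game has a three-player counterpart with an isomorphic equilibrium set.

A completely mixed two-player game has a unique equilibrium [14]. This is known to fail for more players [4, 5], and we determine exactly what can happen.

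**Theorem 1.4.** *A set is isomorphic to the equilibrium set of a completely mixed game if and only if it is non-empty, compact and strictly basic closed. Three players suffice.*

By the Nash–Tognoli theorem [15], every closed smooth manifold is diffeomorphic to a non-singular real algebraic set. Hence every non-empty closed smooth manifold is diffeomorphic to the entire equilibrium set of a completely mixed three-player game.

For polymatrix games the answer is combinatorial. We count the empty set and the polytope itself among the faces of a polytope.

**Definition 1.5 (Clause set).** A *clause set* is a set
$$\{x\in P\mid x\in F_\ell\text{ or }x\in G_\ell,\text{ for each }\ell=1,\dots,k\},$$
where $F_\ell$ and $G_\ell$ are faces of a polytope $P$. A *bipartite clause set* is a set
$$\{(x,y)\in P\times Q\mid x\in F_\ell\text{ or }y\in G_\ell,\text{ for each }\ell=1,\dots,k\},$$
where the $F_\ell$ are faces of a polytope $P$ and the $G_\ell$ are faces of a polytope $Q$.

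**Theorem 1.6.** *A set is isomorphic to the equilibrium set of a polymatrix game if and only if it is isomorphic to a non-empty clause set. Three players suffice.*

**Theorem 1.7.** *The equilibrium set of a two-player game is isomorphic to a bipartite clause set. Conversely, every bipartite clause set is isomorphic to the equilibrium set of a two-player game with one isolated equilibrium removed.*

Up to isomorphism, the equilibrium components of two-player games are therefore exactly the components of bipartite clause sets. We show that their local topology is very restricted, which gives the following dichotomy.

**Definition 1.8 (Homeomorphism-universality).** A class of games is *homeomorphism-universal* if every non-empty compact semi-algebraic set is homeomorphic to $\mathrm{NE}(\Gamma)$ for some $\Gamma$ in the class.

**Theorem 1.9.** *The class of $N$-player games is homeomorphism-universal if and only if $N\ge3$. For $N\ge 3$, polymatrix games with integer payoffs suffice.*

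### 1.2 Discussion

**Projections and isomorphisms.** Reductions between games [4, 7, 9] are designed so that a solution of the original problem can be read off from every equilibrium of the new game. For this purpose it does not matter how many equilibria lie above one solution. The usual gadgets for inequalities do have many, because an auxiliary player becomes indifferent whenever the inequality is tight. An isomorphism requires exactly one equilibrium above each solution, and that equilibrium must depend polynomially on the solution.

**A hierarchy of games.** The three classes in Theorems 1.3, 1.6 and 1.7 are different. Every polynomial map from a segment to the round circle is constant, so the round circle is not isomorphic to a clause set. It therefore occurs for three-player games but not for polymatrix games. The tripod, that is, three arcs with a common endpoint, occurs for three-player polymatrix games but not for two-player games. In the plane, the L-shaped set from above occurs for no game up to isomorphism.

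**Future work.** Our classification for two players is exact for components, but for whole equilibrium sets it is exact only up to one isolated point. We do not know whether that point can always be avoided. It would also be interesting to describe the homeomorphism types of bipartite clause sets intrinsically, and to decide which closed manifolds are among them.

### 1.3 Proof Techniques and Paper Overview

Section 2 contains the constructions. We first describe the given set as the solution set of a complementarity problem on a box. A point that violates a constraint is pulled to a base point inside the set, an idea also used in [11, 16]. We then simulate the complementarity problem by a game. The simulation uses arithmetic gadgets, and it lets one player act for many binary variables under the control of a matching pennies game. Both devices are in the style of [7, 9].

Two features make the simulation exact. First, the arithmetic gadgets never reach the boundary of their range, so their auxiliary variables are unique. Inequalities are enforced only by variables that respond to a computed copy of themselves. Second, the matching pennies game is at first only known to be nearly uniform, but we show that this already forces it to be exactly uniform.

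Section 3 proves the converse directions and the local obstruction for two players.

## 2 Universality

### 2.1 From Box Problems to Games

Let $F=(F_1,\dots,F_n)$ be real polynomials in $z_1,\dots,z_n$. For $c\in[1,3]^n$, let $\mathrm{Sol}(F,c)$ be the set of all $z\in\prod_i[0,c_i]$ such that, for every $i$,
$$F_i(z)>0\ \Rightarrow\ z_i=c_i,\qquad\qquad F_i(z)<0\ \Rightarrow\ z_i=0. \tag{1}$$

**Definition 2.1.** The system $F$ *defines* a set $Z\subseteq[0,1)^n$ if $\mathrm{Sol}(F,c)=Z$ for every $c\in[1,3]^n$.

If $F$ defines $Z$ and $z\in Z$, then $z_i<c_i$. Hence $F_i(z)\le0$, with equality whenever $z_i>0$.

**Lemma 2.2.** *Suppose that $F$ defines $Z$. Then there is a three-player game $\Gamma$ such that $\mathrm{NE}(\Gamma)$ is isomorphic to $Z$. It can be chosen to have all of the following properties.*

1. *If $Z\subseteq(0,1)^n$, then $\Gamma$ is completely mixed.*
2. *If all $F_i$ have degree at most one, then $\Gamma$ is a polymatrix game.*
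3. *If all $F_i$ have rational coefficients, then $\Gamma$ has integer payoffs.*

*There is also a binary game whose equilibrium set is isomorphic to $Z$.*

We construct $\Gamma$, establish two claims about its equilibria, and then prove the lemma. Let $d=\max(1,\deg F_1,\dots,\deg F_n)$, and let $\mathcal M$ be the set of monomials in $z$ of degree between $1$ and $d$. Put $K=2|\mathcal M|$ and $R=3^{d+1}$. Then $|q(z)|<R/2$ for all $q\in\mathcal M$ and $z\in[0,3]^n$.

**Blocks.** The strategies of each player are grouped into $K$ *blocks*, numbered $1,\dots,K$.

- Player 1 has an *input* block $I_i$ for each $i\le n$, and a *register* block $A_q$ for each $q\in\mathcal M$.
- Player 2 has a register block $B_q$ for each $q\in\mathcal M$.
- Player 3 has a *control* block $C_r$ for each of the $K$ registers $r$.

Each of these blocks $b$ consists of two strategies $b^0$ and $b^1$. The remaining blocks of players 1 and 2 are *padding* blocks, which consist of a single strategy $b^0$.

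For a mixed profile, define the *weight* and the *value* of a block by
$$w(b)=2K\cdot\Pr[b^0\text{ or }b^1],\qquad v(b)=2K\cdot\Pr[b^1],$$
with $v(b)=0$ for a padding block. Thus $0\le v(b)\le w(b)$, and the weights of each player have average $2$. We write $w_{p,k}$ for the weight of the $k$-th block of player $p$. We put $z_i=v(I_i)$, and we call $\bar r=R\,(v(r)-\tfrac12)$ the *content* of the register $r$.

**Gains.** Each register $r$ has a *target* $t(r)$. For every $q\in\mathcal M$ of degree at least two, fix a factorization $q=q'z_i$, and set
$$t(A_{z_i})=z_i,\qquad t(A_{q})=\bar A_{q'}\,\bar B_{z_i},\qquad t(B_q)=\bar A_q ,$$
where the last formula is used for all $q\in\mathcal M$. Write $F_i=F_i(0)+\sum_{q\in \mathcal M}F_{i,q}\,q$. The *gain* $G(b)$ of a block is
$$G(I_i)=F_i(0)+\sum_{q\in\mathcal M}F_{i,q}\,\bar B_q,\qquad G(r)=2v(C_r)-w(C_r),\qquad G(C_r)=t(r)-\bar r,$$
and it is $0$ for a padding block. Choose an integer $M\ge1$ such that $|G(b)|\le M$ for all blocks and all mixed profiles.

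**Payoffs.** Put
$$\theta_{1,k}=w_{2,k},\qquad\theta_{2,k}=w_{3,k},\qquad\theta_{3,k}=-w_{1,k}.$$
If $b$ is the $k$-th block of player $p$, the strategy $b^e$ earns
$$M\theta_{p,k}+e\cdot G(b). \tag{2}$$
This expression does not depend on the mixed strategy of $p$, and it is affine in the mixed strategy of each other player separately. It is therefore the expectation of its values at pure profiles, and so it defines a game $\Gamma$.

**Claim 2.3.** *In every equilibrium of $\Gamma$, all weights lie in $[1,3]$.*

*Proof.* Suppose that player $p$ uses her $k$-th block. Its strategies earn at most $M\theta_{p,k}+M$, while her $k'$-th block contains a strategy that earns $M\theta_{p,k'}$. Hence $\theta_{p,k}\ge\theta_{p,k'}-1$ for all $k'$. For the three players this says
$$\begin{aligned}
w_{1,k}>0&\ \Rightarrow\ w_{2,k}\ge\max_{k'}w_{2,k'}-1\ge1,\\
w_{2,k}>0&\ \Rightarrow\ w_{3,k}\ge\max_{k'}w_{3,k'}-1\ge1,\\
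w_{3,k}>0&\ \Rightarrow\ w_{1,k}\le\min_{k'}w_{1,k'}+1 .
\end{aligned}$$
Applying these in turn to an index $k$ with $w_{1,k}\ge2$ gives $\min_{k'}w_{1,k'}\ge1$. So player 1 uses every block, and by the first two implications so do players 2 and 3. All three conclusions therefore hold for every $k$. The weights of each player thus differ by at most $1$, and their average is $2$. ∎

In an equilibrium every block has positive weight. Comparing the two strategies of a block gives
$$G(b)>0\ \Rightarrow\ v(b)=w(b),\qquad\qquad G(b)<0\ \Rightarrow\ v(b)=0. \tag{3}$$

**Claim 2.4.** *In every equilibrium of $\Gamma$ we have $\bar A_q=\bar B_q=q(z)$ for all $q\in\mathcal M$. Moreover, $G(r)=G(C_r)=0$ for every register $r$.*

*Proof.* By Claim 2.3 we have $z\in[0,3]^n$. We treat the registers in order of increasing degree, taking $A_q$ before $B_q$. Let $r$ be $A_q$ or $B_q$. By induction $t(r)=q(z)$, so $|t(r)|<R/2$.

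Suppose that $\bar r<t(r)$. Then $G(C_r)>0$, so $v(C_r)=w(C_r)$ by (3), and hence $G(r)>0$. Applying (3) again gives $v(r)=w(r)\ge1$. Thus $\bar r\ge R/2>t(r)$, a contradiction.

Suppose that $\bar r>t(r)$. In the same way we obtain $v(C_r)=0$, then $G(r)<0$, and then $v(r)=0$. Thus $\bar r=-R/2<t(r)$, again a contradiction.

So $\bar r=q(z)$ and $G(C_r)=0$. It follows that $0<v(r)<1\le w(r)$, and (3) gives $G(r)=0$. ∎

*Proof of Lemma 2.2.* Consider an equilibrium. By Claim 2.4 we have $G(I_i)=F_i(z)$. For the input blocks, condition (3) is therefore condition (1) with $c_i=w(I_i)$, and $c\in[1,3]^n$ by Claim 2.3. Hence $z\in Z$, and so $F_i(z)\le0$ for all $i$.

No block now has positive gain. By (2), the best payoff available in the $k$-th block of player $p$ is exactly $M\theta_{p,k}$. Since she uses every block, $\theta_{p,k}$ does not depend on $k$. This holds for all three players, so all weights are equal to $2$. Together with Claim 2.4, this determines the equilibrium:
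$$w(b)=2,\qquad v(I_i)=z_i,\qquad v(A_q)=v(B_q)=\tfrac12+\frac{q(z)}{R},\qquad v(C_r)=1. \tag{4}$$

Conversely, let $z\in Z$. Then (4) describes a mixed profile. In this profile all gains vanish, except that $G(I_i)=F_i(z)$ may be negative when $z_i=0$. In that case the strategy $I_i^1$ is not used. Every strategy that player $p$ uses therefore earns $M\theta_{p,1}$, and no strategy earns more. So the profile is an equilibrium.

Thus (4) is a polynomial bijection from $Z$ to $\mathrm{NE}(\Gamma)$, and its inverse $z_i=v(I_i)$ is linear.

We now check the three properties. If $Z\subseteq(0,1)^n$, then (4) gives every strategy positive probability. If $d=1$, no target is a product, so (2) is a sum of terms that each depend on one other player. If $F$ has rational coefficients, all payoffs are rational, and we multiply them by a common denominator.

For the binary game, discard the padding blocks and make every other block $b$ a separate player with strategies $b^0$ and $b^1$. Put $w(b)=2$ and $v(b)=2\Pr[b^1]$, and let $b^e$ earn $e\cdot G(b)$. The gain $G(b)$ does not involve $v(b)$ and is affine in each other value, so this defines a game. Its equilibria are exactly the profiles satisfying (3). The proof of Claim 2.4 and the argument above show that these are the profiles (4) with $z\in Z$. ∎

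### 2.2 Box Problems for Given Sets

We use the following observation repeatedly.

**Fact 2.5.** *Let $z\in\prod_j[0,c_j]$ with $c\in[1,3]^n$. Suppose that $F_i(z)=\lambda(\varphi-z_i)$ for numbers $\lambda>0$ and $\varphi<1$. Then (1) holds for the index $i$ if and only if $z_i=\max(0,\varphi)$.*

Indeed, $F_i(z)>0$ is incompatible with $z_i=c_i>\varphi$. So (1) says that either $z_i=\varphi$, or $z_i=0>\varphi$.

**Lemma 2.6.** *Every non-empty compact basic closed set $X$ is isomorphic to a set defined by a polynomial system.*

*Proof.* After an affine change of coordinates we have $X\subseteq(0,1)^n$. Replacing an equation by two inequalities, write $X=\{g_1\ge0,\dots,g_k\ge0\}$. Fix a point $a\in X$. We use the variables $x_1,\dots,x_n,y_1,\dots,y_k$ and the system
$$F_{x_i}=(a_i-x_i)(y_1+\dots+y_k),\qquad F_{y_j}=-g_j(x)-y_j .$$

Let $(x,y)\in\mathrm{Sol}(F,c)$, and suppose that some $y_j$ is positive. Fact 2.5 then gives $x=a$. Hence $F_{y_j}=-g_j(a)-y_j<0$, which forces $y_j=0$, a contradiction.

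So $y=0$. No $y_j$ is at its upper bound, and therefore $-g_j(x)=F_{y_j}\le0$ for every $j$. This means that $x\in X$. Conversely, every point of $X\times\{0\}$ satisfies (1). Thus $F$ defines $X\times\{0\}$. ∎

**Lemma 2.7.** *Every non-empty compact strictly basic closed set $X$ is isomorphic to a subset of an open unit cube that is defined by a polynomial system.*

*Proof.* Write $X$ as in Definition 1.2, with all $g_j$ positive on $X$. After changing coordinates and scaling the $g_j$, we may assume that $X\subseteq(0,1)^n$ and that $g_j<1$ on $X$. The set
$$Z=\{(x,g_1(x),\dots,g_k(x))\mid x\in X\}\subseteq(0,1)^{n+k}$$
is isomorphic to $X$. For $z=(x,t)$, put
$$D(z)=h(x)^2+\sum_j\bigl(t_j-g_j(x)\bigr)^2 .$$
The zeros of $D$ with $t\ge0$ are exactly the points of $Z$.

Fix $a\in Z$ and let $F_i=(a_i-z_i)D(z)$. Every point of $Z$ satisfies (1). If a solution $z$ had $D(z)>0$, then Fact 2.5 would give $z=a$, although $D(a)=0$. So $F$ defines $Z$. ∎

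**Lemma 2.8.** *Every non-empty clause set $E$ is isomorphic to a set defined by a system of degree at most one. If $E$ lies in a rational polytope, the system can be chosen rational.*

*Proof.* Let $P$, $F_\ell$ and $G_\ell$ be as in Definition 1.5. If $x\in E$, then the smallest face of $P$ containing $x$ lies in $E$. So $E$ contains a vertex $a$ of $P$. Take as coordinates finitely many affine functions that are non-negative on $P$ and whose only common zero in the affine hull of $P$ is $a$. After scaling, we may then assume that $P\subseteq[0,1)^n$ and $a=0$.

Choose affine functions $\alpha_\ell$ and $\beta_\ell$ that are non-negative on $P$ and whose zero sets in $P$ are $F_\ell$ and $G_\ell$. Write $P=\{g_1\ge0,\dots,g_m\ge0\}$ with affine functions $g_j$, and include each $\alpha_\ell$ and each $\beta_\ell$ as a separate entry of this list. Scale all these functions to have absolute value less than $1/2$ on $[0,3]^n$.

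We use the variables $x_i$, $y_j$ and $t_\ell$, and the system
$$F_{y_j}=-g_j(x)-y_j,\qquad F_{t_\ell}=\alpha_\ell(x)-\beta_\ell(x)-t_\ell,\qquad F_{x_i}=-\Pi,$$
where
$$\Pi=2\sum_jy_j+\sum_\ell\bigl(\alpha_\ell(x)-t_\ell\bigr).$$
By Fact 2.5, the conditions for $y$ and $t$ say precisely that
$$y_j=\max(0,-g_j(x)),\qquad \alpha_\ell(x)-t_\ell=\min(\alpha_\ell(x),\beta_\ell(x)).$$
Assume that they hold. Since the $\alpha_\ell$ and $\beta_\ell$ occur among the $g_j$, the second sum in $\Pi$ is at least $-\sum_jy_j$. Hence $\Pi\ge\sum_jy_j\ge0$. It follows that $\Pi=0$ if and only if $x\in P$ and all the minima vanish, that is, if and only if $x\in E$.

In a solution, $\Pi>0$ would force $x=0\in E$, which is a contradiction. So $x\in E$, and consequently $y=0$ and $t_\ell=\alpha_\ell(x)$. Conversely, every such point satisfies (1). Thus $F$ defines the set $\{(x,0,\alpha(x))\mid x\in E\}$, which is isomorphic to $E$. If $P$ is rational, all the choices can be made rational. ∎

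Combining these three lemmas with Lemma 2.2 gives all the games required in Theorems 1.3, 1.4 and 1.6. We also obtain the "if" direction of Theorem 1.9.

**Lemma 2.9.** *For every $N\ge3$, the $N$-player polymatrix games with integer payoffs are homeomorphism-universal.*

*Proof.* Every compact semi-algebraic set is homeomorphic to a finite simplicial complex [3, Theorem 9.2.1]. After a barycentric subdivision, a set of vertices spans a simplex if and only if its elements are pairwise adjacent. If there are $m$ vertices, the complex is therefore homeomorphic to
$$\{x\in\Delta\mid x_i=0\text{ or }x_j=0,\text{ for all distinct non-adjacent }i,j\},$$
where $\Delta$ is the standard simplex in $\mathbb R^m$. This is a clause set in a rational polytope. Lemmas 2.8 and 2.2 give a three-player game as required. For $N>3$, add players who have a single strategy. ∎

### 2.3 Two Players

The copy $B_q$ of a register $A_q$ is controlled by a third player, so the construction above is not available for two players. Instead we add a default equilibrium, a device used by Conitzer and Sandholm [6].

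**Lemma 2.10.** *For every bipartite clause set $E$ there is a two-player game whose equilibrium set consists of an isomorphic copy of $E$ and one further isolated point.*

*Proof.* Choose affine functions that are non-negative on $P$, that cut out $P$ within its affine hull, and that include a function with zero set $F_\ell$ for each $\ell$. Scale them so that their sum is at most $1$ on $P$, and append $1$ minus their sum. Together they identify $P$ with a set $\{x\in\Delta\mid Ax=0\}$, where $\Delta$ is a standard simplex and $A$ is a matrix. Each $F_\ell$ is now given by the vanishing of one coordinate. Do the same for $Q$. We obtain
$$E=\{(x,y)\in\Delta\times\Delta'\mid Ax=0,\ By=0,\ x^{\mathsf T}Cy=0\}$$
for a matrix $C$ with non-negative entries.

Player 1 has a *main* strategy for each coordinate of $x$, two *checking* strategies for each row of $B$, and a *default* strategy. Player 2 has the corresponding strategies for $y$ and $A$. In a mixed profile, let $x$ and $y$ be the vectors of probabilities of the main strategies. Let $\delta$ and $\varepsilon$ be the total probabilities of the other strategies of players 1 and 2, respectively. The payoffs are as follows.

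| | main strategies | checking strategies | default strategy |
|---|---|---|---|
| Player 1 | $-(Cy)_i$ | $\pm(By)_r$ | $\varepsilon$ |
| Player 2 | $-(x^{\mathsf T}C)_j$ | $\pm(Ax)_s$ | $\delta$ |

Consider an equilibrium with $\varepsilon>0$. The default strategy of player 1 is strictly better than each of her main strategies, so $x=0$ and $\delta=1$. Then the default strategy is the unique best response of player 2, and in turn of player 1. The case $\delta>0$ is symmetric. Thus there is exactly one equilibrium with $\delta+\varepsilon>0$.

Now let $\delta=\varepsilon=0$. Both players earn $-x^{\mathsf T}Cy\le0$, while their default strategies earn $0$. So the profile is an equilibrium if and only if $x^{\mathsf T}Cy=0$ and no checking strategy has positive payoff. This says exactly that $(x,y)\in E$. ∎

## 3 Absence of Universality

### 3.1 Algebraic Restrictions

**Lemma 3.1.** *If $X$ is isomorphic to $\mathrm{NE}(\Gamma)$, then $X$ is non-empty, compact and basic closed. If $\Gamma$ is completely mixed, then $X$ is strictly basic closed.*

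*Proof.* The set $\mathrm{NE}(\Gamma)$ is non-empty by Nash's theorem [13]. It is cut out of a product of simplices by the polynomial inequalities $u_p(\sigma)\ge u_p(s,\sigma)$, so it is compact and basic closed.

If $\Gamma$ is completely mixed, then $\mathrm{NE}(\Gamma)$ consists of the mixed profiles at which every player is indifferent between all her strategies. The only inequalities in this description are $\sigma_p(s)\ge0$, and they are strict on $\mathrm{NE}(\Gamma)$.

Now let $\phi$ and $\psi$ be polynomial maps that restrict to inverse bijections $X\to\mathrm{NE}(\Gamma)$ and $\mathrm{NE}(\Gamma)\to X$. Then $X=\psi(\mathrm{NE}(\Gamma))$ is non-empty and compact. Moreover,
$$X=\{x\mid \psi(\phi(x))=x,\ \phi(x)\in\mathrm{NE}(\Gamma)\}.$$
Substituting the descriptions above into this formula proves the lemma. ∎

This completes the proofs of Theorems 1.3 and 1.4.

We can now justify the example from the introduction. Let $L=[-1,1]^2\setminus(0,1]^2$, and suppose that $L=\{g_1\ge0,\dots,g_k\ge0\}$ for non-zero polynomials $g_j$. Consider a generic point $(t,0)$ with $0<t<1$. Some $g_j$ is negative just above this point and non-negative just below it, so $x_2$ divides $g_j$ to an odd order. But then $g_j$ also changes sign at a generic point $(t,0)$ with $-1<t<0$, which is interior to $L$. Hence $L$ is not basic closed, and it is isomorphic to no equilibrium set.

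The next lemma uses the classical best-response polytopes [12].

**Lemma 3.2.** *The equilibrium set of a polymatrix game is isomorphic to a clause set. The equilibrium set of a two-player game is isomorphic to a bipartite clause set.*

*Proof.* In a polymatrix game, each $u_p(s,\sigma)$ is an affine function of $\sigma$. Let $H$ be larger than all payoffs. Consider the polytope of pairs $(\sigma,v)$ in which $\sigma$ is a mixed profile and $u_p(s,\sigma)\le v_p\le H$ for all $p$ and $s$. For every $p$ and $s$, impose the clause
$$\sigma_p(s)=0\quad\text{or}\quad u_p(s,\sigma)=v_p .$$
Both alternatives describe faces. Every player uses at least one strategy, so the clauses hold if and only if $\sigma$ is an equilibrium and $v_p=u_p(\sigma)$ for all $p$. The polynomial map $\sigma\mapsto(\sigma,u(\sigma))$ is therefore an isomorphism onto the clause set.

For two players, this polytope is the product of a polytope in the coordinates $(\sigma_1,v_2)$ and a polytope in the coordinates $(\sigma_2,v_1)$. Each clause has one alternative in each factor. ∎

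This completes the proofs of Theorems 1.6 and 1.7.

### 3.2 Absence of Homeomorphism-Universality

Near each of its points $p$, a finite union of polytopes agrees with $p+T$ for a closed cone $T$. The *link* of $p$ is the intersection of $T$ with the unit sphere, and it is homotopy equivalent to $T\setminus\{0\}$.

The homotopy type of the link is invariant under homeomorphisms. Indeed, the punctured conical neighbourhoods of $p$ include into one another by homotopy equivalences, and a homeomorphism interleaves the two families of neighbourhoods. We use unreduced suspensions, with the convention that the suspension of the empty space is $S^0$.

**Lemma 3.3.** *In a bipartite clause set $E$, the link of every non-isolated point is homotopy equivalent to a suspension.*

*Proof.* Write the clauses as $\alpha_\ell(x)\beta_\ell(y)=0$, where $\alpha_\ell$ and $\beta_\ell$ are affine and non-negative on $P$ and $Q$. Translate the given point to $(0,0)$.

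If $\beta_\ell(0)>0$, then near the origin the clause says $\alpha_\ell(x)=0$. If $\alpha_\ell(0)>0$, it says $\beta_\ell(y)=0$. These clauses restrict $x$ to a face of $P$ and $y$ to a face of $Q$. Let $U$ and $V$ be the tangent cones of these two faces at $0$. In every other clause, both functions are linear. So near the origin, $E$ agrees with the cone
$$T=\{(x,y)\in U\times V\mid\alpha_\ell(x)\beta_\ell(y)=0\text{ for all remaining }\ell\}.$$

Write $U$ as the direct sum of a linear space and a pointed cone $U'$, and similarly write $V$ with a pointed cone $V'$. A linear function that is non-negative on a cone vanishes on every line in that cone. Hence $T=\mathbb R^k\times T'$ for some $k\ge0$, where $T'=T\cap(U'\times V')$. The link of the origin in $T$ is the $k$-fold suspension of its link in $T'$. It therefore suffices to show that $T'\setminus\{0\}$ is empty or homotopy equivalent to a suspension.

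Cover $T'\setminus\{0\}$ by the two relatively open sets
$$W_1=\{(x,y)\in T'\mid x\ne0\},\qquad W_2=\{(x,y)\in T'\mid y\ne0\}.$$
The maps $(x,y)\mapsto(x,sy)$ for $0\le s\le1$ deformation retract $W_1$ onto $(U'\setminus\{0\})\times\{0\}$. This set is convex because $U'$ is pointed. So $W_1$ is contractible or empty, and by symmetry the same holds for $W_2$.

If one of the two sets is empty, then $T'\setminus\{0\}$ is empty or contractible, and a contractible space is homotopy equivalent to the suspension of a point. Otherwise we use the fact that the union of two open sets is homotopy equivalent to the double mapping cylinder of $W_1\leftarrow W_1\cap W_2\to W_2$ [10, Proposition 4G.2]. Since $W_1$ and $W_2$ are contractible, this cylinder is homotopy equivalent to the suspension of $W_1\cap W_2$. ∎

**Corollary 3.4.** *No equilibrium component of a two-player game is homeomorphic to a tripod or to the cone over a torus. A component that is homeomorphic to a graph is a point, an arc or a circle.*

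*Proof.* By Lemma 3.2 it suffices to consider bipartite clause sets. A suspension has at most two path components, so Lemma 3.3 excludes graph vertices of degree three or more. In a suspension, all cup products of classes of positive degree vanish. This fails for the torus, so the torus is not homotopy equivalent to a link. ∎

A one-player game can be viewed as a two-player game in which the second player has a single strategy. Corollary 3.4 therefore shows that games with at most two players are not homeomorphism-universal. Together with Lemma 2.9, this proves Theorem 1.9.
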